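# Optimal inference for the size distribution of sampled finite point processes beyond the Gaussian regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each point of a finite point process is retained with probability $q<1/2$, and the size distribution of the process is to be inferred from $N$ independent sampled sizes. Unless the tail of this distribution is light enough, the usual inversion estimator has infinite variance, and it may be attracted to a semi-stable law or diverge. We determine the best accuracy attainable by any method in this regime. For a class that includes geometric and power-law distributions, we find the exact order of the optimal error, logarithmic factors included. The error always decays polynomially in $N$, with an explicit exponent strictly larger than the semi-stable one. A single confidence interval, valid in finite samples for every size distribution, has expected length of the optimal order at every member of the class. We also bound the error of the maximum likelihood estimator at an arbitrary size distribution, and show that it attains the optimal exponent on the class without tuning.

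## 1. Introduction

This section recalls the sampling problem, identifies the question left open by the existing theory, and summarizes the answer.

Let $W\ge1$ be the number of points of a finite point process, with probability mass function (p.m.f.) $f$. If the points are retained independently with a known probability $q$, the number retained is $W_q=\operatorname{Bin}(W,q)$. We observe $N$ independent copies of $W_q$, zeros included, and wish to estimate $f(w)$. In the motivating application, $W$ is the number of packets in an Internet flow and $q$ is small. Throughout, $q\in(0,1/2)$ and $w\ge1$ are fixed, and $\bar q=1-q$.

The inversion estimator of Hohn and Veitch [12] is
$$\widehat f(w)=\sum_{s\ge w}\binom sw q^{-s}(-\bar q)^{s-w}\,\widehat p(s),$$
where $\widehat p$ is the empirical p.m.f. of the observations. Antunes and Pipiras [2] proved that it is asymptotically normal when its variance is finite. For a geometric distribution $f(n)\propto c^n$, this requires $c<q/\bar q$. Chaudhuri and Pipiras [6] showed that, for $q/\bar q<c<1$, the estimator is attracted along subsequences to a semi-stable law of index
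$$\alpha=\frac{\log(1/c_q)}{\log(\bar q/q)}<2,\qquad c_q=\frac{qc}{1-\bar qc}. \tag{1.1}$$
They also treated more general exponential tails. Up to logarithms, the error is of order $N^{-(1-1/\alpha)}$, so the estimator diverges when $\alpha<1$. Their confidence interval requires $\alpha>1$ and knowledge of the tail. Power laws, which are typical of flow sizes, are not covered.

Murai et al. [17] found that the Cramér–Rao bound for unbiased estimators blows up at the same threshold. In practice one therefore uses maximum likelihood (Duffield, Lund and Thorup [9]) or penalization (Antunes, Pipiras and Jacinto [3]). This leaves a basic question. Beyond the Gaussian regime, how accurately can $f(w)$ be estimated, and can that accuracy be certified from the data?

The closest results come from lossy population recovery, which leads to the same model with an atom at $0$ as the target. Following Moitra and Saks [16], Polyanskiy, Suresh and Wu [18] showed that the worst-case error over all distributions is $N^{-q/(2\bar q)}$ up to logarithms; see also [7, 19]. This does not determine the accuracy at a given $f$. For $\alpha$ near $2$, it is even slower than the semi-stable rate.

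We answer the question for $f(n)=\ell(n)c^n$, where $q/\bar q<c\le1$ and $\ell$ varies moderately, for instance as a power of $n$. The optimal error is of exact order
$$r_N(f)=N^{-\gamma/2}(\log N)^{w-(1+\gamma)/2}\,\ell(\lceil\log N\rceil)^{1-\gamma/2}, \tag{1.2}$$
where
$$\gamma=\frac{\operatorname{arcosh}\dfrac{1-qc+\bar qc^2}{2\bar qc}}{\operatorname{arcosh}\dfrac{1+c}{2\sqrt{c_q}}}\quad\text{if }c<1,\qquad \gamma=\frac q{\bar q}\quad\text{if }c=1. \tag{1.3}$$
More precisely, we prove the following.

1. One confidence interval is valid for every $f$ and has expected length $O(r_N(f))$ at all these distributions simultaneously. No interval or estimator does better, even if $f$ is known within a factor $2$ (Theorem 4.1).
2. The semi-stable rate is never optimal: $\gamma/2>\max(0,1-1/\alpha)$ (Corollary 2.2).
3. For every $f$, the maximum likelihood estimator attains the exponent $\min(\gamma,1)/2$ associated with $c=\limsup f(n)^{1/n}$. For exponential tails it also recovers the whole distribution in total variation at a polynomial rate, whose exponent is again optimal on the class above (Theorem 4.2).

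The exponent $\gamma$ is a harmonic measure, as is usual in analytic continuation under an a priori bound [10]. Continuation of the generating function was already proposed in [12], and our estimator uses a quenching function in the manner of Carleman, Goluzin and Krylov [1]. The main difficulty is that no a priori bound is available. The interval must be valid for all $f$, and intervals of this kind usually cannot adapt (Low [14]). We show that the absolute bias has a majorant which can itself be estimated without bias, at no cost in the rate. Nonnegativity of $f$ then plays the role that shape constraints play in Cai, Low and Xia [5]. The use of linear statistics and two-point bounds follows [8, 18, 19], and a pilot sample is used to select such a statistic in [13].

Section 2 introduces the notation and the exponents. Section 3 contains the deterministic results on inverting the thinning operation. Section 4 derives the statistical theorems and gives examples. Auxiliary lemmas are proved in the Appendix.

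## 2. Preliminaries on thinning and on the exponents

Let $\mathcal F$ be the set of p.m.f.'s on $\{1,2,\dots\}$. Put
$$K(n,s)=\binom nsq^s\bar q^{\,n-s},\qquad Tf(s)=\sum_nK(n,s)f(n),\qquad T^*g(n)=\sum_sK(n,s)g(s).$$
The p.m.f. of $W_q$ is $p=Tf$. We write $\langle a,b\rangle=\sum a(n)b(n)$ and $\|g\|_p^2=\langle p,g^2\rangle$, and $[x^n]F$ for a Taylor coefficient. The letter $C$ denotes positive constants that may change from line to line.

For a sequence $a$, let $G_a(z)=\sum a(n)z^n$ and $\Psi_a(z)=\sum a(n)z^{-n-1}$. The complex variables $z$ and $y$ are always related by $z=\bar q+qy$. For summable $f$ and bounded $g$,
$$G_{Tf}(y)=G_f(z)\quad(|y|\le1),\qquad \Psi_g(y)=q\,\Psi_{T^*g}(z)\quad(|z|>1). \tag{2.1}$$
The second identity follows from $\sum_nK(n,s)z^{-n-1}=q^{-1}y^{-s-1}$. With $H^2(p,p')=\sum(\sqrt p-\sqrt{p'})^2$, the Cauchy–Schwarz inequality gives
$$|\langle p'-p,g\rangle|\le2\|g\|_pH(p,p')+\|g\|_\infty H^2(p,p'). \tag{2.2}$$

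For $c\in(0,1)$, define $\lambda\in(0,c)$, $\tau\in(0,1)$ and $\phi$ by
$$\lambda+\frac1\lambda=c+\frac1c+\frac{q(1-c)}{\bar qc},\qquad \tau^2=\frac{c-\lambda}{1-\lambda c},\qquad \phi(x)=\frac{x-\lambda}{1-\lambda x}. \tag{2.3}$$
For $c=1$, put
$$\lambda=\bar q,\qquad \tau=\lambda^{\bar q/q},\qquad \phi(x)=\lambda^{(1+x)/(1-x)}.$$
Functions of the last type are also used in [18]. In both cases $|\phi|<1$ in the unit disc, and $\phi(1/x)=1/\phi(x)$. Set
$$M(z)=\phi(cz),\qquad D_c=\{z:|y|<c_q^{-1/2}\},\qquad \mu=|M(-1)|=\sup_{|z|<1}|M(z)|.$$
Note that $|M(0)|=\lambda$ and $M'(0)\ne0$. For a tail $c^n$, $D_c$ is the disc where the empirical generating function has finite variance.

**Lemma 2.1.** *We have $|M|<\tau$ in $D_c$ and $|M|>\tau$ outside its closure. The point $z=\lambda/c$ lies in $\{|y|<1\}$. If $c<1$, then $\lambda>\bar qc$, and $|M(z)|\ge\tau^2e^{\theta^2/C}$ for $y=e^{i\theta}$, $|\theta|\le\pi$.*

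*Proof.* For $c=1$, use $\frac{1+z}{1-z}=\frac{\bar q}q+\frac1q\frac{1+y}{1-y}$.

For $c<1$, $M$ is a Möbius function of $y$ with zero $y_0=(\lambda-\bar qc)/(qc)<1$ and pole $y_\infty=(1-\lambda\bar qc)/(\lambda qc)>0$. By (2.3), $y_0y_\infty=1/c_q$. Hence $y_0>0$, and the zero and the pole are symmetric with respect to $\partial D_c$. So $|M|$ is constant on $\partial D_c$, smaller inside and larger outside. The points $z=1$ and $z=1/c$ are symmetric too, so the square of the constant is $M(1)M(1/c)=\tau^2$.

For $y=e^{i\theta}$, $|M|^2$ is a constant multiple of
$$\frac{y_0+y_0^{-1}-2\cos\theta}{y_\infty+y_\infty^{-1}-2\cos\theta}.$$
Since $y_\infty>1/y_0$, this ratio has a strictly negative derivative in $\cos\theta$. ∎

Define
$$\gamma=\gamma(c)=\frac{\log\lambda}{\log\tau},\qquad \gamma_1=\gamma_1(c)=\frac{\log\mu}{\log\tau}.$$
For $c<1$, (2.3) gives $\tau+1/\tau=(1+c)/\sqrt{c_q}$, so this agrees with (1.3). Both exponents are smooth functions of $c\in(0,1)$.

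**Corollary 2.2.** *We have $\gamma<1$ if and only if $c>q/\bar q$, and $\gamma_1<1$ if and only if $c_q>q^2/(1+\bar q)^2$. If $q/\bar q<c<1$, then $\gamma/2>\max(0,1-1/\alpha)$.*

*Proof.* The first two conditions say that $0$ and $-1$, respectively, lie outside the closure of $D_c$. For the last claim we may assume $1<\alpha<2$. The function
$$\frac{\log|M(z)|}{\log\tau}-2+\frac{2\log|y|}{\log(1/c_q)}$$
is harmonic in the annulus $c_q^{-1/2}<|y|<1/c_q$, which contains $z=0$. It vanishes on the inner circle. On the outer circle, where $|cz|\le1$, it is nonnegative and not identically zero. Its value $\gamma-2+2/\alpha$ at $z=0$ is therefore positive. ∎

Exact rates will be obtained for the following class.

**Definition 2.3.** A p.m.f. $f\in\mathcal F$ is *regular with parameter* $c\in(0,1]$ if $f(n)=\ell(n)c^n$, where $\ell>0$ and $\ell(m)\le C\ell(n)$ whenever $1/2\le m/n\le2$. If $c=1$, we also require $\sum_{m\ge n}\ell(m)\le Cn\ell(n)$.

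For regular $f$ there is an integer $d\ge1$ such that
$$\ell(n)\le C\ell(k)\max(n/k,k/n)^d,\qquad n,k\ge1. \tag{2.4}$$
If $c=1$, we also have $\ell(n)\le C\ell(k)$ for $n\ge k$, because $n\ell(n)\le C\sum_{m\ge k}\ell(m)\le Ck\ell(k)$.

## 3. General results concerning the inversion of thinning

A *bracket* is a pair $(g^-,g^+)$ of bounded sequences such that
$$T^*g^-(n)\le1_{\{n=w\}}\le T^*g^+(n),\qquad n\ge1.$$
A bracket gives bounds that hold without any assumption:
$$\langle Tf,g^-\rangle\le f(w)\le\langle Tf,g^+\rangle\qquad\text{for all }f\in\mathcal F. \tag{3.1}$$
We construct brackets that are narrow at every $f$ satisfying
$$\begin{aligned}&f(n)\le Ac^n\{(k/n)^d+e^{dn/k}\}&&\text{if }c<1,\\ &f(n)\le A\{(k/n)^d+1\}\quad\text{and}\quad\textstyle\sum_{m\ge k}f(m)\le Ak&&\text{if }c=1.\end{aligned} \tag{3.2}$$

**Theorem 3.1.** *For each $c\in(q/\bar q,1]$ and each integer $k\ge1$, there is a bracket, depending only on $q,w,c,k$, with the following property. Put $b_k=k^{w-1}\lambda^k$. If $k\ge k_0$ and $f\in\mathcal F$ satisfies (3.2), then*
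$$\langle p,g^+-g^-\rangle\le Cb_kAk^{1/2},\qquad \|g^\pm\|_p\le Cb_kA^{1/2}\tau^{-k},\qquad \|g^\pm\|_\infty\le Cb_kk^{-1/2}\tau^{-2k}. \tag{3.3}$$
*The constants $C$ and $k_0$ depend only on $q,w,c,d$. They are uniform for $c$ in compact subsets of $(q/\bar q,1)$.*

*Proof.* The constants in Steps 1 and 2 depend only on $q,w,c$. Like those in the Appendix, they can be chosen locally uniformly in $c<1$. When $k$ is too small for these two steps, we take $(g^-,g^+)=(0,1)$.

*Step 1 (an approximate inverse).* Let
$$v(n)=[x^n]\frac{(x^2-1)\phi(x)^k}{(1-\lambda x)^3},\qquad Q(z)=\sum_nc^{-n}v(n)z^{-n-1}=\frac{c(1-c^2z^2)}{(cz-\lambda)^3}M(z)^{-k},$$
with $v(n)=0$ for $n<0$. The coefficients $\beta_j=[z^j](1/Q)$ satisfy $|\beta_j|\le Ck^j\lambda^k$ for $j\le w$, and $|Q(0)|\le C\lambda^{-k}$. The function
$$\Psi(z)=z^{-w-1}\Big\{1-Q(z)\sum_{j<w}\beta_jz^j\Big\}-\beta_wQ(0)z^{-1}$$
has a removable singularity at $0$. It is therefore analytic in $|y|>1$, and it vanishes at infinity.

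Fix $\rho\in(c_q^{-1/2},\bar q/q)$ and $\tau_1\in(\tau,\lambda)$. For $1<|y|\le\rho$,
$$|\Psi(z)|\le Cb_k|M(z)|^{-k}+Ck^w\le Cb_k\{|M(z)|^{-k}+\tau_1^{-k}\}.$$
By Lemma A.2, $\Psi=\Psi_{T^*g}$ for a bounded $g$ obeying the last two bounds in (3.3). Comparing coefficients gives, for $n\ge1$,
$$|T^*g(n)-1_{\{n=w\}}|\le Cb_kc^{-n}V(n),\qquad V(n)=\max_{0\le i\le w+1}|v(n-i)|. \tag{3.4}$$

*Step 2 (a majorant of the bias).* If $c<1$, use the notation of Lemma A.4 and set $t=t_k$ and $n^*=(k+2)\Lambda+w+1$. If $c=1$, set $t\equiv1$ and $n^*=\infty$. Lemmas A.3 and A.4 give $\delta>0$ such that
$$\begin{aligned}&V(n)\le Ck^{-1/2},\quad 0<t(n)\le C&&\text{for all }n,\\ &t(n)\ge1/C&&\text{for }n\le n^*,\\ &V(n)\le e^{-2\delta k},\quad |t(n)-1|\le e^{-2\delta k}&&\text{for }n\le\delta k.\end{aligned} \tag{3.5}$$

The majorant must be small for small $n$, where $f$ has most of its mass. For $\eta\in(0,\delta)$, put
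$$g_0(s)=c_q^{-s}1_{\{s\le\eta k\}},\qquad \chi(n)=c^nT^*g_0(n)=P\{\operatorname{Bin}(n,1-\bar qc)\le\eta k\}.$$
For $n\ge\delta k$ and $0<x<1$, Markov's inequality gives $\chi(n)\le\{x^{-\eta/\delta}(\bar qc+x)\}^n$. Choose $x$ and then $\eta$ so that the base is less than $\lambda$ if $c<1$, and less than $1$ if $c=1$. This is possible by Lemma 2.1. We also require $c_q^{-\eta}\le\tau^{-1/2}$.

Since $t(n)\ge\lambda^n/C$ when $c<1$, we obtain $\chi(n)\le t(n)/2$ for $n\ge\delta k$ in both cases. Hence $\psi=(1+e^{-\delta k})t-\chi$ satisfies
$$\psi(n)\ge\tfrac12e^{-\delta k}\ \ (n\le\delta k),\qquad \psi(n)\ge\tfrac12t(n)\ \ (n\ge\delta k),\qquad \psi(n)\le3e^{-\delta k}\ \ (n\le\eta k). \tag{3.6}$$
By (3.5) and (3.6), there is $C_1$ such that $2V(n)\le C_1k^{-1/2}\psi(n)$ for $n\le n^*$.

If $c<1$, then $(1-\lambda^2)v=u_{k+2}-u_k$. By Lemma A.4(a), $v(n)\ge0$ and $v(n)\ge\lambda v(n-1)$ for $n\ge(k+2)\Lambda$. Thus $V(n)\le\lambda^{-w-1}v(n)$ for $n>n^*$. In all cases, therefore,
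$$V(n)\le C\{v(n)+C_1k^{-1/2}\psi(n)\},\qquad n\ge0. \tag{3.7}$$

Each of $c^{-n}v(n)$, $c^{-n}t(n)$ and $c^{-n}\chi(n)$ is the image under $T^*$ of a bounded sequence. For the first, apply Lemma A.2 to $Q$. For the second, when $c<1$, apply it to $(1-M(z)^{-k})/(z-1/c)$ with $\rho<1/c_q$; when $c=1$, take the constant $1$. For the third, take $g_0$. So there is a bounded $h$ with
$$T^*h(n)=C_2b_kc^{-n}\{v(n)+C_1k^{-1/2}\psi(n)\}.$$
For $C_2$ large enough, (3.4) and (3.7) show that $g^\pm=g\pm h$ is a bracket.

*Step 3 (proof of (3.3)).* The norm bounds for $h$ follow from Lemma A.2. Its last assertion covers $g_0$ and the constant $1$.

It remains to bound $\langle p,h\rangle=\langle f,T^*h\rangle$. By (3.2), (3.5) and (3.6), the terms with $n\le\eta k$ contribute at most $Cb_kAk^{d+1}e^{-\delta k}$. For all $n$ we have $|v(n)|+k^{-1/2}\psi(n)\le Ck^{-1/2}$. The terms with $\eta k<n\le C_3k$ therefore contribute at most $Cb_kAk^{1/2}$, for any fixed $C_3\ge1$.

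If $c=1$, the remaining terms obey the same bound, by the second condition in (3.2). If $c<1$, Lemma A.3(c) gives $|v(n)|+\psi(n)\le Ce^{-n/C}$ for $n>C_3k$ when $C_3$ is large. These terms then contribute $O(b_kA)$ for $k\ge k_0$. ∎

The next result shows that these brackets cannot be improved.

**Theorem 3.2.** *Let $f$ be regular with parameter $c\in(0,1]$. For all large $k$, there is a real sequence $\Delta_k$ on $\{1,2,\dots\}$ with sum zero such that $|\Delta_k|\le f/2$ and*
$$\sum_s\frac{T\Delta_k(s)^2}{p(s)}\le Ck\ell(k)\tau^{2k},\qquad |\Delta_k(w)|\ge\frac{k^{w-1/2}\ell(k)\lambda^k}{C},\qquad \|\Delta_k\|_1\ge\frac{k^{1/2}\ell(k)\mu^k}{C}.$$

*Proof.* Take $d$ from (2.4), and let
$$F(x)=x(c-x)(1-x^2)^{2d+1},\qquad E=F\phi^k,\qquad G_\Delta(z)=k^{1/2}\ell(k)E(cz).$$
Then $\Delta(0)=0$ and $\sum\Delta(n)=0$.

The function $\phi'/\phi$ is rational. It has no pole on the unit circle, apart from a double pole at $1$ when $c=1$. Hence $E^{(d)}=k^dF_k\phi^k$, where the functions $F_k$ vanish at $\pm1$ and are uniformly bounded in $C^1$ on the circle. Lemma A.3(a), applied to $E$ and $E^{(d)}$, and Lemma A.3(b) give
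$$|[x^n]E|\le Ck^{-1/2}\min(n/k,k/n)^d,\qquad n\ge1.$$
By (2.4), $|\Delta|\le Cf$. We take $\Delta_k$ to be a small fixed multiple of $\Delta$.

Let $a_s$ be the Taylor coefficients of $\xi\mapsto E(c\bar q+cqc_q^{-1/2}\xi)$. By (2.1), $T\Delta(s)=k^{1/2}\ell(k)c_q^{s/2}a_s$. By Lemma 2.1, this function is $O(\tau^k)$ in the unit disc, and its $d$th derivative is $O(k^d\tau^k)$ there. Parseval's identity gives
$$\sum_s\{1+(s/k)^{2d}\}a_s^2\le C\tau^{2k}.$$
Cauchy's estimate on $|\xi|=1/2$ gives $\delta>0$ such that $|a_s|\le C\tau^ke^{-\delta k}$ for $s\le\delta k$. By Lemma A.1(b) and (2.4),
$$\sum_s\frac{T\Delta(s)^2}{p(s)}\le Ck\ell(k)\sum_sa_s^2\max\Big(\frac{s+1}k,\frac k{s+1}\Big)^d\le Ck\ell(k)\tau^{2k}.$$

Since $F$ has a simple zero at $0$ and $\phi'(0)\ne0$, the quantity $\phi(0)^{-k}[x^w]E$ is a polynomial in $k$ of exact degree $w-1$. This gives the second bound. For the third, use $\|\Delta\|_1\ge|G_\Delta(z)|$, with $z=-1$ if $c<1$ and $z=i$ if $c=1$. ∎

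For exponential tails, the same majorants control the whole distribution. No tail condition is placed on $f'$ in the next statement.

**Proposition 3.3.** *Let $c\in(0,1)$ and $f,f'\in\mathcal F$. Suppose that $f(n)\le Ac^n$ and $H(Tf,Tf')\le\tau^k$. Then, for $k\ge k_0$,*
$$|f'(w)-f(w)|\le k^C\max(\lambda,\tau)^k,\qquad \|f'-f\|_1\le k^C\max(\mu,\tau)^k,$$
*where $C$ and $k_0$ depend only on $q,w,c,A$.*

*Proof.* Note that (3.2) holds with $d=0$, and $p(s)\le Cc_q^s$ by Lemma A.1. We use the notation of Lemma A.4. Take the coefficient of $x^n$ in
$$\frac{1-M(z)^k\phi(x)^k}{1-czx}=\frac{1-\lambda^2}{1-\lambda cz}\sum_{j<k}M(z)^j\frac{\phi(x)^j}{1-\lambda x}.$$
This gives
$$z^n=\frac{1-\lambda^2}{1-\lambda cz}\sum_{j<k}M(z)^jc^{-n}u_j(n)+M(z)^k\sum_{m\le n}c^{-m}e_k(m)z^{n-m}. \tag{3.8}$$
Lemma A.2, applied to $cM(z)^{-j}/(cz-\lambda)$ with $j$ in place of $k$, and (2.2) yield
$$\Big|\sum_n(f'-f)(n)c^{-n}u_j(n)\Big|\le C\tau^{k-j},\qquad j<k. \tag{3.9}$$
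The finitely many small values of $j$ affect only the constant.

By Lemma A.4, $|u_k|\le u_k+C_1t_k$ for some $C_1$. Since $e_k(m)=u_k(m)-\lambda u_k(m-1)$, the last sum in (3.8) is bounded for $|z|\le1$ by $2B(n)$, where
$$B(n)=\sum_{m\le n}c^{-m}(u_k+C_1t_k)(m).$$
Lemmas A.3(c) and A.4 give $\langle f,B\rangle\le C\sum_m(|u_k|+t_k)(m)\le Ck$.

To bound $\langle f',B\rangle$, write $c^{-n}(u_k+C_1t_k)(n)=T^*h(n)$. The only singularity of $\Psi_h$ is the point $y_0$ from the proof of Lemma 2.1. Cauchy's estimates on the circles of radii $c_q^{-1/2}$, $1$ and $r\in(y_0,1)$ give
$$|h(s)|\le C\min\{\tau^{-k}c_q^{-s/2},\ \tau^{-2k},\ C^kr^s\}.$$
Since $z/(z-1)=1+q^{-1}/(y-1)$, (2.1) shows that $B=T^*h_1$ with $h_1(s)=h(s)+q^{-1}\sum_{j<s}h(j)$. Hence
$$|h_1(s)|\le C\min\{\tau^{-k}c_q^{-s/2},\ k\tau^{-2k}\},\qquad \|h_1\|_p\le Ck^{1/2}\tau^{-k}.$$
By (2.2), $\langle f',B\rangle\le Ck$. Together with (3.8) and (3.9), this gives
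$$|G_{f'}(z)-G_f(z)|\le Ck\max(|M(z)|,\tau)^k,\qquad |z|\le1.$$

Cauchy's estimate on $|z|=1/k$ proves the first claim. On $|z|=1$ it bounds $\sum_{n\le C_2k}|f'(n)-f(n)|$ as required. Finally, $Tf'\le2p+2(\sqrt{Tf'}-\sqrt p)^2$. So for $C_2$ large,
$$\sum_{n>C_2k}f'(n)\le2\sum_{s\ge qC_2k/2}Tf'(s)\le C\tau^{2k},$$
and the same holds for $f$. ∎

## 4. Application to inference from sampled sizes

For regular $f$, let $r_N=r_N(f)$ be given by (1.2). Let $\mathcal N(f)=\{f'\in\mathcal F:f/2\le f'\le2f\}$. The next theorem is the main statistical result.

**Theorem 4.1.** *Let $\varepsilon\in(0,1/2)$. There are an interval $I_N$ and an estimator $\tilde f_N$, depending only on the data and on $q,w,\varepsilon$, such that*
$$P_f\{f(w)\in I_N\}\ge1-\varepsilon\qquad\text{for all }f\in\mathcal F\text{ and }N\ge4. \tag{4.1}$$
*For every regular $f$ with parameter $c\in(q/\bar q,1]$, there is $C$ such that the following hold for all large $N$.*

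*(a) For every $f'\in\mathcal N(f)$,*
$$E_{f'}|I_N|+E_{f'}|\tilde f_N-f'(w)|\le Cr_N.$$

*(b) Every interval $I$ with coverage at least $1-\varepsilon$ on $\mathcal N(f)$ satisfies $E_f|I|\ge r_N/C$. Every estimator $\tilde f$ satisfies*
$$\sup_{f'\in\mathcal N(f)}E_{f'}|\tilde f-f'(w)|\ge r_N/C.$$

*Proof.* *Step 1 (construction and coverage).* Let $\widehat p_1$ be the empirical p.m.f. of the first $\lfloor N/2\rfloor$ observations. Put
$$m=\Big\lceil\frac{\log N}{8\log(\bar q/q)}\Big\rceil,\qquad \widehat\theta=\Big(\frac{\widehat p_1(2m)}{\widehat p_1(m)}\Big)^{1/m},$$
and replace $\widehat\theta$ by $1$ if it exceeds $1-m^{-1/2}$. Let
$$\widehat c=\widehat\theta/(q+\bar q\widehat\theta),\qquad \widehat\ell=\widehat p_1(m)\widehat\theta^{-m}.$$
Let $\widehat k$ be the least positive integer with $\tau(\widehat c)^{-2\widehat k}\ge Nm\widehat\ell$. Use the bracket of Theorem 3.1 for $(\widehat c,\widehat k)$. If these quantities are undefined or $\widehat c\le q/\bar q$, use the bracket $(0,1)$.

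Let $\bar g$ and $S^2(g)$ be the sample mean and the unbiased sample variance of $g$ over the remaining $N_2$ observations. Put
$$\Gamma(g)=\sqrt{\frac{2S^2(g)\log(4/\varepsilon)}{N_2}}+\frac{14\|g\|_\infty\log(4/\varepsilon)}{3(N_2-1)}.$$
The empirical Bernstein inequality of Maurer and Pontil [15, Theorem 4] states that, for fixed bounded $g$, each of the events $\pm(\bar g-\langle p,g\rangle)>\Gamma(g)$ has probability at most $\varepsilon/2$. Define
$$I_N=[\bar g^--\Gamma(g^-),\ \bar g^++\Gamma(g^+)]\cap[0,1],$$
and let $\tilde f_N$ be the point of $[0,1]$ nearest to $(\bar g^-+\bar g^+)/2$. Conditioning on the first half of the sample and using (3.1) proves (4.1).

*Step 2 (proof of (a)).* Let $f'\in\mathcal N(f)$ and $p'=Tf'$. By Lemma A.1(b), $p'(s)\asymp\ell(s)c_q^s$ for $s\ge1$, uniformly in $f'$. Since $c_q>(q/\bar q)^2$, both $p'(m)$ and $p'(2m)$ exceed $N^{-1/2}$ for large $N$. By Chebyshev's inequality, $\widehat p_1$ is within a factor $2$ of $p'$ at both points, outside an event of probability $O(N^{-1/2})=o(r_N)$. Lengths and errors are at most $1$, so this event can be ignored.

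On its complement, $|\widehat c-c|\le C/\log N$, and $\widehat c=1$ if $c=1$. Writing $k=\widehat k$, we also have
$$k\asymp\log N,\qquad \widehat\ell\asymp\ell(k),\qquad \tau(\widehat c)^{-2k}\asymp Nk\ell(k).$$
By (2.4) and the remark following it, $f'$ satisfies (3.2) with $\widehat c$ in place of $c$, with $A=C\ell(k)$ and a fixed $d$. Theorem 3.1 gives
$$\langle p',g^+-g^-\rangle+\frac{\|g^\pm\|_{p'}}{\sqrt N}+\frac{\|g^\pm\|_\infty}N\le Ck^{w-1/2}\ell(k)\{Nk\ell(k)\}^{-\gamma(\widehat c)/2}\le Cr_N,$$
because $\gamma(\widehat c)=\gamma(c)+O(1/\log N)$. These quantities bound the conditional expectations of $|I_N|$ and $|\tilde f_N-f'(w)|$, up to a constant factor.

*Step 3 (proof of (b)).* Choose $k\asymp\log N$ with $\tau^{-2k}\asymp Nk\ell(k)$. Put $f'=f+\eta\Delta_k$, where $0<\eta\le1$ and $\Delta_k$ is given by Theorem 3.2. Then $f'\in\mathcal N(f)$ and $|f'(w)-f(w)|\ge\eta r_N/C$.

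The $\chi^2$ divergence of $Tf'$ from $Tf$ is at most $C\eta^2/N$. Hence the two laws of the sample are within $C\eta$ in total variation. Under $f$, the interval $I$ then contains both $f(w)$ and $f'(w)$ with probability at least $1-2\varepsilon-C\eta$. Similarly, under one of the two laws, $\tilde f$ errs by at least $|f'(w)-f(w)|/2$ with probability at least $(1-C\eta)/2$. Taking $\eta$ small completes the proof. ∎

We turn to the maximum likelihood estimator $\check f_N$, that is, any maximizer of $\sum_s\widehat p(s)\log Tf'(s)$ over $f'\in\mathcal F$. It exists because $K(n,s)$ decreases in $n$ for $n\ge s/q$, which reduces the problem to a finite-dimensional simplex. Set $\gamma(0)=\gamma_1(0)=1$.

**Theorem 4.2.** *Let $f\in\mathcal F$ be arbitrary and let $c=\limsup f(n)^{1/n}$. For every $\kappa>0$,*
$$|\check f_N(w)-f(w)|=O_P\big(N^{-\min(\gamma,1)/2+\kappa}\big),\qquad \|\check f_N-f\|_1=O_P\big(N^{-\min(\gamma_1,1)/2+\kappa}\big).$$
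*These bounds are uniform as the true p.m.f. ranges over $\mathcal N(f)$. If $f$ is regular, no estimator improves either exponent uniformly on $\mathcal N(f)$.*

*Proof.* *Case $c<1$.* By continuity of the exponents, and Corollary 2.2 when $c=0$, we may increase $c$ slightly and assume $f(n)\le Ac^n$. Then $p(s)\le Cc_q^s$. Jensen's inequality bounds the Kullback–Leibler divergence by
$$E\,\mathrm{KL}(\widehat p\,\|\,p)\le\sum_sp(s)\log\frac{E\widehat p(s)^2}{p(s)^2}\le\sum_s\min\Big\{\frac1N,\sqrt{\frac{p(s)}N}\Big\}\le\frac{C\log N}N.$$
We have $\mathrm{KL}(\widehat p\,\|\,T\check f_N)\le\mathrm{KL}(\widehat p\,\|\,p)$ and $H^2\le\mathrm{KL}$. It follows that
$$H^2(T\check f_N,p)=O_P(N^{-1}\log N). \tag{4.2}$$
Now apply Proposition 3.3 with the largest $k$ such that $\tau^k\ge N^{-1/2}\log N$.

*Case $c=1$.* Here $\gamma_1=0$, so only the first bound needs proof. Let $\Delta=f-\check f_N$, and fix $r\in(0,1)$ and $\kappa\in(0,1/2)$. By Lemma A.5 and (2.1), with probability tending to one, $|G_\Delta(z)|\le N^{-1/2+\kappa}$ for $|y|\le r$. Also $|G_\Delta|\le2$ in the unit disc.

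We finish with the three-lines argument of [18]. With $b=\bar q+qr$, the map
$$\zeta=\frac{qr}{\bar q}\,\frac{b+z}{b-z}$$
takes the region $\{|z|<b,\ |y|>r\}$ onto the strip $0<\operatorname{Re}\zeta<1$. Hence $|G_\Delta(z)|\le2N^{-(1/2-\kappa)\operatorname{Re}\zeta}$ in this region. Cauchy's estimate on $|z|=1/\log N$ gives
$$|\Delta(w)|\le C(\log N)^wN^{-(1/2-\kappa)qr/\bar q}.$$
As $r$ and $\kappa$ are arbitrary, the claim follows.

Both arguments are uniform on $\mathcal N(f)$. When $\gamma<1$ or $\gamma_1<1$, optimality of the corresponding exponent follows from Theorem 3.2, as in Step 3 above. Otherwise the exponent is $1/2$, and it suffices to move mass of order $N^{-1/2}$ from $w$ to $w+1$. ∎

**Remark.** For regular $f$ with $q/\bar q<c<1$, combine (2.2), (3.1) and (4.2) with the bracket for which $\tau^{-2k}\asymp N\ell(k)$. This gives
$$|\check f_N(w)-f(w)|=O_P\big(r_N(\log N)^{\gamma/2}\big).$$
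We do not know whether the extra factor can be removed. At the boundary $c=q/\bar q$, our results determine only the exponent. We have not tried to optimize the constants.

We close the section with two examples.

**Example 4.3.** For the geometric distribution $f(n)=(1-c)c^{n-1}$ with $c>q/\bar q$,
$$r_N\asymp N^{-\gamma/2}(\log N)^{w-(1+\gamma)/2}.$$
The exponents of $1/N$ for $q=1/4$ are as follows.

| $c$ | $\alpha$ | Inversion, $1-1/\alpha$ | Worst case, $q/(2\bar q)$ | Optimal, $\gamma/2$ | Total variation, $\gamma_1/2$ |
|---|---|---|---|---|---|
| $1/2$ | $1.46$ | $0.317$ | $0.167$ | $0.399$ | $0.126$ |
| $2/3$ | $1$ | $0$ | $0.167$ | $0.313$ | $0.061$ |
| $9/10$ | $0.33$ | diverges | $0.167$ | $0.208$ | $0.011$ |

By Theorem 4.2, maximum likelihood attains the last two columns. It does so also for the negative binomial distributions considered in [6].

**Example 4.4.** If $f(n)\asymp n^{-\beta}$ with $\beta>1$, then $f$ is regular with $c=1$, and
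$$r_N\asymp N^{-q/(2\bar q)}(\log N)^{\,w-\beta+(\beta q-1)/(2\bar q)}.$$
Thus a fixed power law already exhibits the worst-case exponent, and its index affects only the logarithmic factor. Since $\gamma_1=0$, no polynomial rate is possible in total variation.

## Appendix: Auxiliary lemmas

In Lemmas A.1–A.4, $k$ is assumed to be large enough. The constants in Lemmas A.1(a) and A.2–A.4 are locally uniform in $c\in(0,1)$.

**Lemma A.1.** *(a) Under (3.2), $1\le CAk^{d+1}$ and*
$$p(s)\le CAc_q^s\{(k/(s+1))^d+e^{d's/k}\},$$
*where $d'$ is a constant that vanishes if $c=1$ or $d=0$.*

*(b) If $f$ is regular, then $p(s)\asymp\ell(s+1)c_q^s$.*

*Proof.* The first bound in (a) follows by summing (3.2). Next,
$$K(n,s)c^n=\frac{c_q^s}{1-\bar qc}P(Y_s=n),$$
where $Y_s-s$ is a sum of $s+1$ independent geometric variables on $\{0,1,\dots\}$ with ratio $\bar qc$. We have $Y_s\ge s$ and $Ee^{dY_s/k}\le e^{Cd(s+1)/k}$, which gives (a).

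For $s\ge1$ we also have $E(Y_s/s)^d\le C$. By (2.4) and Jensen's inequality, $E\ell(Y_s)\asymp\ell(s)$. This gives (b). ∎

**Lemma A.2.** *Fix $\rho>c_q^{-1/2}$ and $\tau_1>\tau$. Let $\Psi$ be analytic in $|y|>1$, real on the real axis, and zero at infinity. Suppose that*
$$|\Psi(z)|\le|M(z)|^{-k}+\tau_1^{-k},\qquad 1<|y|\le\rho.$$
*Then $\Psi=\Psi_{T^*g}$ for a bounded $g$, and under (3.2),*
$$\|g\|_p\le CA^{1/2}\tau^{-k},\qquad \|g\|_\infty\le Ck^{-1/2}\tau^{-2k}.$$
*These two bounds also hold for every $g$ with $\|g\|_\infty\le\tau^{-k/2}$.*

*Proof.* Define $g$ by $\Psi_g(y)=q\Psi(z)$. Use Cauchy's formula on $|y|=r$ and let $r\downarrow1$. By Lemma 2.1, $\|g\|_\infty\le2\tau^{-k}$ if $c=1$. If $c<1$,
$$\|g\|_\infty\le\tau^{-k}+\tau^{-2k}\int_{-\pi}^\pi e^{-k\theta^2/C}\,d\theta.$$
So $g$ obeys the second bound, and $\Psi=\Psi_{T^*g}$ by (2.1).

On $|y|=\rho$ we have $\min|M|>\tau$. Cauchy's estimate therefore gives $\delta>0$ with $|g(s)|\le C\tau^{-k}e^{-\delta k}$ for $s\le\delta k$. Since $1\le CAk^{d+1}$, these $s$ contribute $O(A\tau^{-2k})$ to $\|g\|_p^2$. The same observation proves the last assertion of the lemma.

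For $s>\delta k$, Lemma A.1 gives $p(s)\le CAr^{-2s}$ with $r=(c_qe^{d'/k})^{-1/2}$. On $|y|=r$ we have $|M|\ge\tau(1-C/k)$. Parseval's identity on this circle gives $\sum g(s)^2r^{-2s}\le C\tau^{-2k}$. When $c=1$, we have $r=1$ and pass to the limit from larger circles. ∎

The next two lemmas use van der Corput's inequality [20, Chapter VIII]. It states that if $|\Phi''|\ge a$ on an interval, then over that interval
$$\Big|\int e^{i\Phi}F\Big|\le Ca^{-1/2}\Big(\sup|F|+\int|F'|\Big).$$
Write $\phi(e^{i\theta})=e^{i\vartheta(\theta)}$. Then $\vartheta'$ equals $(1-\lambda^2)/|1-\lambda e^{i\theta}|^2$ if $c<1$, and is a positive multiple of $\sin^{-2}(\theta/2)$ if $c=1$. In both cases,
$$|\vartheta''(\theta)|\ge|\sin\theta|/C. \tag{A.1}$$
Detailed asymptotics for the coefficients of $\phi^k$ when $c<1$, including their Airy behavior, can be found in [4]. We prove the facts needed here directly.

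**Lemma A.3.** *(a) If $F$ is $C^1$ on the unit circle and $F(\pm1)=0$, then all Fourier coefficients of $F\phi^k$ are bounded by $C\|F\|_{C^1}k^{-1/2}$.*

*(b) If $F$ is analytic in the open unit disc, then for all small $\delta>0$, $|[x^n]F\phi^k|\le e^{-2\delta k}$ for $n\le\delta k$.*

*(c) If $c<1$ and $F$ is analytic on the closed unit disc, then the $n$th coefficients of $F\phi^k$ and $(1-\phi^k)/(1-x)$ are bounded by $e^{-n/C}$ for $n\ge Ck$.*

*Proof.* For (a), split the circle into dyadic arcs on which $|\sin\theta|\asymp2^{-j}$. By (A.1), such an arc contributes at most $C(k2^{-j})^{-1/2}2^{-j}\|F\|_{C^1}$. Summing over $j$ proves (a). Parts (b) and (c) are Cauchy's estimates on $|x|=1/2$ and on a circle of radius slightly larger than $1$. ∎

**Lemma A.4.** *Let $c<1$ and $\Lambda=(1+\lambda)/(1-\lambda)$. Put*
$$e_j(n)=[x^n]\phi^j,\qquad u_j(n)=[x^n]\frac{\phi^j}{1-\lambda x},\qquad t_k(n)=[x^n]\frac{1-\phi^k}{1-x}=(1+\lambda)\sum_{j<k}u_j(n).$$

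*(a) If $J\ge1$ and $n\ge J\Lambda$, then $\lambda^n=u_0(n)\le\dots\le u_J(n)$. Moreover, $e_j(n)=u_j(n)-\lambda u_j(n-1)$ is nondecreasing in $j\le J$.*

*(b) We have $|u_k|\le C$ and $\lambda^n/C\le t_k(n)\le C$ for all $n$. For each fixed $a\ge0$, $t_k(n)\ge1/C$ for $n\le k\Lambda+a$.*

*Proof.* (a) Summing a geometric series gives $\sum_ju_j(n)\zeta^j=(\lambda+\zeta)^n(1+\lambda\zeta)^{-n-1}$. Logarithmic differentiation in $\zeta$ yields, with $u_j=u_j(n)$,
$$\lambda\{(j+1)(u_{j+1}-u_j)-j(u_j-u_{j-1})\}=(1+\lambda)\{(1-\lambda)n-\lambda-(1+\lambda)j\}u_j.$$
The coefficient on the right is positive for $j<J$, so the first claim follows by induction. The identity $x\phi'=(\phi+\lambda)/(1-\lambda x)$ gives $ne_j(n)=j\{u_j(n)+\lambda u_{j-1}(n)\}$, which proves the second.

(b) The bound on $u_k$ is Cauchy's estimate. Since $t_k(n)=1-\sum_{m\le n}e_k(m)$ and $\sum_me_k(m)=1$, Dirichlet's integral gives
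$$t_k(n)=\frac12+\frac1\pi\int_0^\pi\frac{\sin\{k\vartheta(\theta)-(n+\frac12)\theta\}}{2\sin(\theta/2)}\,d\theta.$$
Here $\vartheta(\theta)=\Lambda\theta-b\theta^3/3+O(\theta^5)$ with $b>0$. We compare this with the integral over $(0,\infty)$ in which $\vartheta$ is replaced by its cubic part and $2\sin(\theta/2)$ by $\theta$.

For fixed $X\ge1$, the parts over $[0,Xk^{-1/3}]$ differ by $o(1)$, uniformly in $n$. The remaining parts of both integrals are $O(X^{-3/2}+k^{-1/3})$. This follows from van der Corput's inequality on dyadic intervals, with the trivial bound within $k^{-1/3}$ of $\pi$. Therefore, uniformly in $n$,
$$t_k(n)=Y\Big(\frac{k\Lambda-n-1/2}{(kb)^{1/3}}\Big)+o(1),$$
where
$$Y(\xi)=\frac12+\frac1\pi\int_0^\infty\sin\Big(\xi\theta-\frac{\theta^3}3\Big)\frac{d\theta}\theta=\int_{-\xi}^\infty\operatorname{Ai}(x)\,dx.$$

The function $Y$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Airy's equation reads $Y'''=-\xi Y'$, and it implies
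$$2YY''-(Y')^2+\xi Y^2=\int_{-\infty}^\xi Y^2>0.$$
Hence $Y$ has no zero, and it is bounded below by a positive constant on $[-1,\infty)$. This proves $t_k\le C$ and the last claim. For $n\ge k\Lambda$, part (a) gives $t_k(n)\ge\lambda^n$. ∎

The last lemma localizes the likelihood argument. The idea of testing optimality against a localized perturbation, and then bounding the resulting commutator, is due to Han, Martínez León and Qian [11]. They used it for Gaussian and Poisson mixtures and applied it to the worst-case prediction of unseen species.

**Lemma A.5.** *Let $\kappa\in(0,1/2)$, $L=N^\kappa$ and $\nu=N^{-1}\log N$. With probability tending to one, uniformly in $f\in\mathcal F$,*
$$\max_{s\le L}|T\check f_N(s)-p(s)|\le C\sqrt{L\nu}.$$

*Proof.* Put $\check p=T\check f_N$, $U=p-\check p$, $\sigma=p+\check p$ and $R=\widehat p/\check p-1$, with $0/0=0$. Optimality of $\check f_N$ gives $T^*R(n)\le0$ for $n\ge1$, with equality on the support of $\check f_N$. For $n=\max(1,\lceil s/q\rceil)$, the point $s$ is a mode of $K(n,\cdot)$, so $K(n,s)\ge1/(n+1)$. It follows that $|R(s)|\le C(s+1)$.

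*Step 1 (a localized inequality).* Let $x=1-q/(\bar q(L-1))$, and let $\nabla$ be the forward difference. The binomial theorem gives
$$x^{n-s}K(n,s)=\sum_j\binom{s+j}j(1-L)^{-j}K(n,s+j)=(1-L^{-1})^{s+1}\sum_j\binom{s+j}j(-L)^{-j}\nabla^jK(n,\cdot)(s).$$
Therefore the inequality $\sum_nT^*R(n)x^n(f-\check f_N)(n)\le0$ becomes
$$\sum_s\omega(s)R(s)\{U(s)+\mathcal E(s)\}\le0, \tag{A.2}$$
where
$$\omega(s)=x^s(1-L^{-1})^{s+1},\qquad \mathcal E(s)=\sum_{j\ge1}\binom{s+j}j(-L)^{-j}\nabla^jU(s).$$
The $s$th term of (A.2) is $O((s+1)x^s)$. The terms with $s>L^{1.1}$ thus sum to $o(\nu)$. From now on, $s\le L^{1.1}$.

*Step 2 (bounding $\mathcal E$).* Fourier inversion for the binomial law gives
$$|\nabla^jK(n,\cdot)(s)|\le\max_\theta|\theta|^je^{-n\theta^2/C},$$
and the left side vanishes for $n<s$. Hence $|\nabla^jU(s)|\le2\min\{2^j,(Cj/s)^{j/2}\}$. Since $\binom{s+j}j\le\{e(1+s/j)\}^j$, the $j$th term of $\mathcal E(s)$ is at most $(CL^{-0.45})^j$ in absolute value.

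Fix an integer $m\ge16/\kappa$. Let $a=1$ if $s\le L^{0.9}$, and $a=\lceil L^{0.2}\rceil$ otherwise. For $1\le j<m$,
$$|\nabla^jU(s)|\le Ca^{-j}\Big\{\max_{0\le i<m}|U(s+ia)|+L^{-m/4}\Big\}.$$
This is clear for $a=1$. Otherwise, Newton's formula shows that on the integers of $[s,s+ma]$, $U$ is within $C(aL^{-0.45})^m$ of the polynomial of degree less than $m$ with the same differences at $s$. Lagrange interpolation of that polynomial at the points $s+ia$ gives the bound. Since $\binom{s+j}j\le(s+1)^j$, we obtain
$$|\mathcal E(s)|\le CL^{-0.1}\max_{0\le i<m}|U(s+ia)|+CN^{-4}. \tag{A.3}$$

If $i<m$ and $K(n,s+ia)>N^{-4}$, Hoeffding's inequality gives $qn-s\le C\sqrt{s+1}\log N$. In that case
$$\frac{K(n,s+ia)}{K(n,s)}\le\Big(\frac{q(n-s)}{\bar q(s+1)}\Big)^{ia}\le\Big(1+\frac{C\log N}{\sqrt{s+1}}\Big)^{ia}\le L^{0.05}.$$
Consequently,
$$\sigma(s+ia)\le L^{0.05}\sigma(s)+2N^{-4}. \tag{A.4}$$
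In particular, $|\mathcal E|\le\sigma/10+CN^{-4}$ for large $N$.

*Step 3 (conclusion).* By Bernstein's inequality, with probability tending to one, $|\widehat p-p|\le C\sqrt{(p+\nu)\nu}$ for all $s\le L^{1.1}$. On this event,
$$R(U+\mathcal E)\ge\frac{U^2}{C(\sigma+\nu)}-C\nu-\frac{C\mathcal E^2}{\sigma+\nu}. \tag{A.5}$$
To see this, fix a large $C_0$ and distinguish three cases.

- If $\sigma\le C_0\nu$, use $U+\mathcal E\ge-2\check p-CN^{-4}$ and $(R+1)\check p=\widehat p\le C\nu$. The left side is then at least $-C\nu$, and $U^2/(\sigma+\nu)\le C_0\nu$.
- If $\sigma>C_0\nu$ and $\check p\le p/4$, then $R\ge1$ and $U+\mathcal E\ge p/2$.
- Otherwise $\check p\asymp\sigma+\nu$, and (A.5) follows by expanding $(U+\widehat p-p)(U+\mathcal E)/\check p$.

Let $J=\sum_{s\le L^{1.1}}\omega U^2/(\sigma+\nu)$. We have $\omega(s)\le2\omega(s+ia)$, and each integer has at most $2m$ representations $s+ia$. So (A.3) and (A.4) give
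$$\sum_{s\le L^{1.1}}\frac{\omega\mathcal E^2}{\sigma+\nu}\le CL^{-0.15}J+o(\nu).$$
Since $\sum\omega\le L$, (A.2) and (A.5) imply $J\le CL\nu$. The lemma follows because $\omega(s)\ge1/C$ for $s\le L$ and $\sigma+\nu\le3$. ∎
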